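\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\BDED}{\textsc{Bounded-Density Edge Deletion}}
\newcommand{\TFED}{$T_{h+1}$-\textsc{Free Edge Deletion}}
\newcommand{\ECP}{\textsc{Equitable Connected Partition}}
\newcommand{\Clique}{\textsc{Clique}}
\newcommand{\problemdef}[3]{%
  \par\medskip\noindent
  \begin{tabularx}{\textwidth}{@{\hspace{1.5em}}lX}
    \multicolumn{2}{@{\hspace{1.5em}}l}{#1}\\
    \textbf{Input:} & #2\\
    \textbf{Question:} & #3
  \end{tabularx}\par\medskip}

\title{A Short Proof that Destroying Densest Subgraphs is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

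\begin{document}
\maketitle

\begin{abstract}
In \BDED{} one has to delete at most $k$ edges from a graph so that no remaining subgraph has more than $\tau_\rho$ edges per vertex.
Bazgan, Nichterlein, and Vazquez Alferez proved that this problem and \TFED{} are W[1]-hard for the combined parameter $k$ and feedback edge number.
Their proof rests on a gadget construction of Enciso et al.\ and on its correctness proof.
We give a short, self-contained reduction from \Clique{} that needs only flow conservation and division with remainder.
The resulting graphs are planar and bipartite, so the same reduction also proves NP-completeness on this class.
\end{abstract}

\section{Introduction}

The density of a graph is its number of edges per vertex, and a subgraph of maximum density can be found in polynomial time~\cite{Gol84}.
Bazgan, Nichterlein, and Vazquez Alferez~\cite{BNV} asked how hard it is to push this maximum down to a given value $\tau_\rho$ by $k$ deletions.
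For $\tau_\rho=1-1/h$, the edge version, \BDED{}, asks to cut the graph into trees with at most $h$ vertices each.
If the pieces may be arbitrary connected graphs with at most $h$ vertices, then one obtains \TFED{}, which Enright and Meeks~\cite{EM18} studied as a model for limiting epidemics.

The central hardness theorem of Bazgan et al.~\cite[Section~3.3]{BNV} says that both problems are W[1]-hard for the combined parameter solution size and feedback edge number.
In other words, they stay hard when few edges may be deleted and the input is only a few edges away from a forest.

The known proof uses a construction of Enciso et al.~\cite{EFGKRS09} for \ECP{}.
That construction has three families of choice gadgets, works with numbers on three scales, and synchronizes vertex choices and edge choices along two systems of cycles.
Bazgan et al.\ describe it, show that every solution leaves components of equal size, and then refer to Enciso et al.\ for the proof that such a partition encodes a clique.

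\paragraph{Our contributions.}
We prove the theorem from scratch, in a slightly stronger form.

\begin{theorem}\label{thm:main}
\BDED{} and \TFED{} are \textup{W[1]}-hard for the combined parameter solution size and feedback edge number.
This holds even on planar bipartite graphs, where both problems are also \textup{NP}-complete.
\end{theorem}

The proof has two steps.
Both concern circulations in which each arc must carry a value from its own list.
\begin{itemize}
\item \emph{Cuts are circulations} (Section~\ref{sec:cuts}).
Each arc becomes a path with one edge per allowed value.
A single rule for attaching leaves makes the size of the component around a node equal to $h$ plus its net outflow.
Hence all components are small exactly when flow is conserved.
\item \emph{Circulations are cliques} (Section~\ref{sec:cliques}).
Row $i$ of a grid carries a vertex $u$, and column $j$ carries $n$ times a vertex $v$.
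Where they cross, they share one arc, whose value $u+nv$ determines both vertices.
The list of this arc tests the pair $(u,v)$.
\end{itemize}
There are no separate gadgets for selecting vertices, selecting edges, or checking incidence.
The only results we use are the hardness of \Clique{} and, for membership in NP, the algorithm for densest subgraphs.

Theorem~\ref{thm:main} also contains the NP-completeness of \BDED{} on planar bipartite graphs, which has a separate proof in~\cite[Section~3.2]{BNV} (with target densities above one, whereas ours are below one).
The hardness theorem of Enciso et al.\ follows from our reduction as well (Section~\ref{sec:consequences}).
We do not revisit the remaining results of~\cite{BNV}, such as the algorithms and the results on split graphs and vertex deletion.

\paragraph{Further related work.}
Several ingredients of our proof are borrowed.
Enciso et al.~\cite{EFGKRS09} already use leaves to simulate weights, caterpillars to offer a choice of cut positions, and heavy vertices to force one cut per caterpillar.
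Encoding a clique in the rows and columns of a grid is the idea behind Marx's \textsc{Grid Tiling}~\cite{Mar07}; see also~\cite[Chapter~14]{CFK15}.
Choosing numbers on the arcs of a planar digraph subject to demands at the nodes is the \textsc{Planar Arc Supply} problem of Bodlaender, Lokshtanov, and Penninkx~\cite{BLP09}.
Marx and Pilipczuk~\cite{MP14} reduced \textsc{Grid Tiling} to an exact version of it, and our second step is close in spirit to their reduction.
Packing two coordinates into one integer is a standard device.
What we add is the weight rule of the first step and its combination with a grid in which flow conservation alone enforces all consistency conditions.

We know of no proof of the theorem of Bazgan et al.\ that avoids the construction of Enciso et al.
Bla\v{z}ej et al.~\cite{BKPS24} obtain hardness of \ECP{} for the feedback edge number from that same construction.
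W[1]-hardness of \TFED{} for treewidth alone was first shown by Gaikwad and Maity~\cite{GM22}.
Gaikwad, Maity, and Leeja~\cite{GML26} gave a short reduction from \textsc{Unary Bin Packing} for treedepth and twin cover number, but it bounds neither $k$ nor the feedback edge number.
Bentert et al.~\cite{BBFHN26} classified \BDED{} for every constant $\tau_\rho$ and showed that it is then fixed-parameter tractable for treewidth.
So a reduction for Theorem~\ref{thm:main} has to let $\tau_\rho$ depend on the input, unless $\mathrm{FPT}=\mathrm{W[1]}$.

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]$ for $\{1,\dots,n\}$.
Undirected graphs are simple.
The \emph{density} of a nonempty graph $H$ is $|E(H)|/|V(H)|$, and $\rho^*(H)$ is the largest density of a nonempty subgraph of $H$.
The \emph{feedback edge number} of $H$ is the least number of edges whose deletion leaves a forest.

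A \emph{network} $(D,L)$ is a loopless digraph $D$, possibly with parallel arcs, together with a finite set $L(a)$ of at least two positive integers for each arc $a$.
We call $L(a)$ the \emph{list} of $a$.
A \emph{choice} $f$ selects a value $f(a)\in L(a)$ for every arc $a$.
Its \emph{net outflow} at a node $x$ is
\[
\partial f(x)=\sum_{a\text{ leaves }x}f(a)-\sum_{a\text{ enters }x}f(a).
\]
Note that $\sum_x\partial f(x)=0$.
A \emph{circulation} is a choice with $\partial f(x)=0$ for all $x$.

\paragraph{Problem Definitions.}
We consider the following two problems, in which $k$ is called the solution size.

\problemdef{\BDED}
{A graph $H$, an integer $k\ge0$, and a rational $\tau_\rho\ge0$.}
{Can one delete a set $F$ of at most $k$ edges so that $\rho^*(H-F)\le\tau_\rho$?}

\problemdef{\TFED}
{A graph $H$ and integers $k\ge0$ and $h\ge1$.}
{Can one delete a set $F$ of at most $k$ edges so that every connected component of $H-F$ has at most $h$ vertices?}

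Both are in NP; for the first one this holds because $\rho^*$ is computable in polynomial time~\cite{Gol84}.
We reduce from \Clique{}, which asks whether a graph $G$ has $\ell$ pairwise adjacent vertices.
It is NP-hard~\cite{Kar72} and W[1]-hard for the parameter $\ell$~\cite{DF95}.

\paragraph{Useful Observations.}
Density and component size are related as follows.

\begin{observation}\label{obs:density}
If $H$ is a forest whose trees have at most $h$ vertices, then $\rho^*(H)\le1-1/h$.
If $H$ is any graph with $\rho^*(H)\le1-1/h$, then its components have at most $h$ vertices.
\end{observation}

\begin{proof}
A subgraph with $N$ vertices of such a forest has at least $N/h$ components, and hence at most $N-N/h$ edges.
A connected graph with $N>h$ vertices has density at least $1-1/N>1-1/h$.
\end{proof}

\section{\BDED}

We first translate an arbitrary network into an instance of the two deletion problems.
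Then we build a network for \Clique{} and combine the two steps.

\subsection{From circulations to edge deletion}\label{sec:cuts}

Let $(D,L)$ be a network with $k$ arcs.
Let $B=\sum_a\sum_{c\in L(a)}c$ be the sum of all list entries, and set $h=B+k+1$.
We construct a graph $H$ as follows (see Figure~\ref{fig:path}).

Replace each arc $a=(x,y)$ by a directed path $P_a$ from $x$ to $y$ with $|L(a)|$ edges and new inner vertices.
Label the edges of $P_a$ with the elements of $L(a)$ in increasing order.
The original nodes of $D$ are called \emph{hubs}.
Give each vertex $z$ the weight
\[
w(z)=(\text{sum of the labels leaving }z)-(\text{sum of the labels entering }z)+
\begin{cases}h&\text{if $z$ is a hub,}\\0&\text{otherwise.}\end{cases}
\]
Inner vertices have positive weight because the labels increase, and hubs have weight at least $h-B>0$.
To obtain $H$, attach $w(z)-1$ new leaves to each $z$ and forget the directions.

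\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  hub/.style={draw,circle,inner sep=2pt,minimum size=17pt},
  dot/.style={circle,fill,inner sep=2pt}]
\node[hub] (x) at (0,0) {$x$};
\node[dot] (p) at (2.5,0) {};
\node[dot] (q) at (5,0) {};
\node[hub] (y) at (7.5,0) {$y$};
\draw[->,thick] (x) -- node[above] {$2$} (p);
\draw[->,thick,dashed] (p) -- node[above] {$5$} (q);
\draw[->,thick] (q) -- node[above] {$6$} (y);
\node at (0,-0.65) {$+2$};
\node at (2.5,-0.65) {$3$};
\node at (5,-0.65) {$1$};
\node at (7.5,-0.65) {$-6$};
\end{tikzpicture}
\caption{The path for an arc $(x,y)$ with list $\{2,5,6\}$.
Labels are shown above the path and contributions to the weights below it.
If the edge labeled $5$ is deleted, then the path contributes $2+3=5$ to the side of $x$ and $1-6=-5$ to the side of $y$.}
\label{fig:path}
\end{figure}

For a choice $f$, let $F_f$ consist of the edge labeled $f(a)$ from each path $P_a$.
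Then $|F_f|=k$, and $H-F_f$ is a forest with one tree $T_x$ for each hub $x$.
The number of vertices of $T_x$ is the sum of the weights in $T_x$.
In this sum, the label of a path edge inside $T_x$ occurs once with each sign and cancels.
What remains is $h$ and the signed labels of the deleted edges leaving or entering $T_x$.
Thus
\begin{equation}\label{eq:size}
|V(T_x)|=h+\partial f(x).
\end{equation}
In particular, $H$ has $h\,|V(D)|$ vertices and feedback edge number at most $k$.

\begin{lemma}\label{lem:cuts}
The following are equivalent.
\begin{enumerate}
\item[(a)] The network $(D,L)$ has a circulation.
\item[(b)] $(H,k,1-1/h)$ is a yes-instance of \BDED.
\item[(c)] $(H,k,h)$ is a yes-instance of \TFED.
\end{enumerate}
\end{lemma}

\begin{proof}
``(a)$\Rightarrow$(b):''
If $f$ is a circulation, then by~\eqref{eq:size} all trees of $H-F_f$ have $h$ vertices.
Now apply Observation~\ref{obs:density}.

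``(b)$\Rightarrow$(c):''
This is the second part of Observation~\ref{obs:density}.

``(c)$\Rightarrow$(a):''
Let $F$ be a solution.
Suppose that $F$ contains no edge of $P_a$ for some arc $a=(x,y)$.
Then one component of $H-F$ contains $x$, $y$, and all but at most $k$ of their leaves.
It therefore has at least
\[
w(x)+w(y)-k\ \ge\ 2h-B-k\ =\ h+1
\]
vertices, a contradiction.
So $F$ meets each of the $k$ edge-disjoint paths $P_a$.
Since $|F|\le k$, we have $F=F_f$ for some choice $f$.
By~\eqref{eq:size}, $\partial f(x)\le0$ for every hub $x$.
These numbers sum to zero, so they are all zero.
\end{proof}

\subsection{From cliques to circulations}\label{sec:cliques}

Let $(G,\ell)$ be an instance of \Clique{} with $V(G)=[n]$.
Discarding trivial instances, we assume that $2\le\ell\le n$ and that $G$ has an edge.
Adding an isolated vertex if necessary, we also assume that $n$ is even; this is needed only for bipartiteness.

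The digraph $D$ has a node $r$ and nodes $s_{i,j},t_{i,j}$ for all $i,j\in[\ell]$.
It is the union of $2\ell$ directed cycles (see Figure~\ref{fig:grid}):
\begin{align*}
\text{row }i:&\quad r\to s_{i,1}\to t_{i,1}\to s_{i,2}\to t_{i,2}\to\dots\to s_{i,\ell}\to t_{i,\ell}\to r,\\
\text{column }j:&\quad r\to s_{1,j}\to t_{1,j}\to s_{2,j}\to t_{2,j}\to\dots\to s_{\ell,j}\to t_{\ell,j}\to r.
\end{align*}
Row $i$ and column $j$ share the arc $e_{i,j}=(s_{i,j},t_{i,j})$.
Every other arc belongs to just one cycle and is called a \emph{row arc} or a \emph{column arc} accordingly.
(So $(r,s_{1,1})$ and $(t_{\ell,\ell},r)$ each occur twice.)
In total there are $k=3\ell^2+2\ell$ arcs.
Their lists are
\[
L(a)=\begin{cases}
\{u\mid u\in[n]\}&\text{if $a$ is a row arc,}\\
\{nv\mid v\in[n]\}&\text{if $a$ is a column arc,}\\
\{u+nv\mid u=v\in[n]\}&\text{if $a=e_{i,i}$,}\\
\{u+nv\mid (u,v)\in[n]^2,\ \{u,v\}\in E(G)\}&\text{if $a=e_{i,j}$ with $i\ne j$.}
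\end{cases}
\]
By division with remainder, the number $u+nv$ determines the pair $(u,v)\in[n]^2$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  nd/.style={draw,circle,inner sep=1pt,font=\scriptsize},
  lb/.style={font=\small}]
\foreach \i in {1,2}{
  \foreach \j in {1,2}{
    \node[nd] (s\i\j) at ({3.8*\j-0.6},{-2.4*\i+0.45}) {$s_{\i,\j}$};
    \node[nd] (t\i\j) at ({3.8*\j+0.6},{-2.4*\i-0.45}) {$t_{\i,\j}$};
    \draw[->,ultra thick] (s\i\j) -- (t\i\j);
  }
}
\foreach \i in {1,2}{
  \draw[<-] (s\i1) -- node[lb,above] {$v_\i$} ++(-1.6,0) node[left] {$r$};
  \draw[->] (t\i1) -- node[lb,above] {$v_\i$} (s\i2);
  \draw[->] (t\i2) -- node[lb,above] {$v_\i$} ++(1.6,0) node[right] {$r$};
  \draw[<-,dashed] (s1\i) -- node[lb,right] {$nv_\i$} ++(0,1.1) node[above] {$r$};
  \draw[->,dashed] (t1\i) -- node[lb,below right] {$nv_\i$} (s2\i);
  \draw[->,dashed] (t2\i) -- node[lb,right] {$nv_\i$} ++(0,-1.1) node[below] {$r$};
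}
\end{tikzpicture}
\caption{The network for $\ell=2$ and the circulation for a clique $\{v_1,v_2\}$.
Row arcs are thin, column arcs are dashed, and the thick arc $e_{i,j}$ carries $v_i+nv_j$.
All ends marked $r$ meet in one node in the outer face.}
\label{fig:grid}
\end{figure}

\begin{lemma}\label{lem:cliques}
$G$ has a clique of size $\ell$ if and only if $(D,L)$ has a circulation.
\end{lemma}

\begin{proof}
``$\Rightarrow$:''
Let $\{v_1,\dots,v_\ell\}$ be a clique.
Send $v_i$ units around each row $i$ and $nv_j$ units around each column $j$.
A sum of flows around cycles has net outflow zero everywhere.
Each arc carries a value from its list; in particular, $e_{i,j}$ carries $v_i+nv_j$.

``$\Leftarrow$:''
Let $f$ be a circulation.
The node $s_{i,j}$ is entered by one row arc and one column arc, say with values $u$ and $nv$.
The node $t_{i,j}$ is left by one row arc and one column arc, say with values $u'$ and $nv'$.
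The only other arc at these two nodes is $e_{i,j}$, so
\[
u+nv=f(e_{i,j})=u'+nv'.
\]
Hence $u=u'$ and $v=v'$.
It follows that all row arcs of row $i$ carry the same value $u_i$, all column arcs of column $j$ carry the same value $nv_j$, and $f(e_{i,j})=u_i+nv_j$.
The list of $e_{i,i}$ gives $u_i=v_i$.
For $i\ne j$, the list of $e_{i,j}$ then gives $\{v_i,v_j\}\in E(G)$.
Thus $v_1,\dots,v_\ell$ are distinct and form a clique.
\end{proof}

\subsection{Hardness results}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $(G,\ell)$, build the network of Section~\ref{sec:cliques} and from it the graph $H$ of Section~\ref{sec:cuts}.
Each list has at most $n^2$ entries, each at most $n^2+n$.
So $h$ is polynomial in $n$, and $H$ can be built in polynomial time.
By Lemmas~\ref{lem:cuts} and~\ref{lem:cliques}, the instances $(H,k,1-1/h)$ and $(H,k,h)$ are both equivalent to $(G,\ell)$.
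The solution size is $k=3\ell^2+2\ell$, and the feedback edge number of $H$ is at most $k$.
This proves W[1]-hardness and NP-hardness.

It remains to check the graph class.
The digraph $D$ arises from the plane $\ell\times\ell$ grid by joining the ends of all rows and columns to a node $r$ in the outer face, and then splitting each grid point into a north-west half $s_{i,j}$ and a south-east half $t_{i,j}$.
So $D$ is planar.
Each list has $n$ or $2|E(G)|$ entries, so each path $P_a$ has even length.
Thus $H$ is obtained from a planar multigraph by replacing its edges with paths of even length and attaching leaves.
Hence $H$ is planar and bipartite.
\end{proof}

The treewidth of a graph exceeds its feedback edge number by at most one, so both problems are also W[1]-hard for treewidth plus solution size.
We record two further consequences, neither of which is needed for Theorem~\ref{thm:main}.

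\begin{corollary}\label{cor:eth}
Assuming the Exponential Time Hypothesis, neither problem can be solved in time $g(k)\,N^{o(\sqrt k)}$ on planar bipartite graphs with $N$ vertices, for any computable function~$g$.
\end{corollary}

\begin{proof}
Under this hypothesis, \Clique{} has no algorithm with running time $g'(\ell)\,n^{o(\ell)}$ for any computable $g'$~\cite{CHKX06}.
Our reduction has $k=O(\ell^2)$ and $N=n^{O(1)}$.
\end{proof}

\ECP{} asks for a partition of the vertices of a graph into $p$ connected parts whose sizes differ by at most one.
Apart from bipartiteness, the next statement is due to Enciso et al.~\cite{EFGKRS09} and, for the feedback edge number, to Bla\v{z}ej et al.~\cite{BKPS24}.

\begin{corollary}\label{cor:ecp}
\ECP{} on planar bipartite graphs is \textup{W[1]}-hard for the combined parameter $p$, pathwidth, and feedback edge number.
\end{corollary}

\begin{proof}
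Take the same graph $H$ and $p=|V(D)|=2\ell^2+1$.
Deleting the $p$ hubs leaves a disjoint union of caterpillars, so the pathwidth is at most $p+1$.
Since $|V(H)|=ph$, every part must have exactly $h$ vertices.
If $(D,L)$ has a circulation, then the trees $T_x$ form such a partition.

Conversely, take such a partition.
Each leaf lies in the part of its neighbor, and any two hubs have total weight at least $2h-B>h$.
So each part contains exactly one hub.
As the parts are connected, each path $P_a$ with $a=(x,y)$ splits into an initial segment in the part of $x$ and a final segment in the part of $y$.
Hence exactly $k$ edges join different parts, and they witness statement~(c) of Lemma~\ref{lem:cuts}.
In both directions, Lemma~\ref{lem:cliques} completes the argument.
\end{proof}

\section{Conclusion}

Deleting one edge from each of a few caterpillars amounts to choosing the values of a flow, and a tight bound on the component sizes amounts to flow conservation.
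With this translation, a grid of two-digit numbers is enough to encode \Clique{}.
Lemma~\ref{lem:cuts} holds for every network and may be useful for other partitioning problems.

Our proof leaves a gap between the lower bound of Corollary~\ref{cor:eth} and the $N^{O(k)}$ time needed to try all solutions.
Can the two problems be solved in time $g(k)\,N^{O(\sqrt k)}$ on planar graphs?

\end{document}
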